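\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{H_{\mathrm{free}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The spectrum of the 2+1 fermionic trimer]
{An elementary spectral analysis of the 2+1 fermionic trimer with contact interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four theorems of Becker, Michelangeli, and Ottolini on two identical fermions coupled to a third particle by a zero-range force. The theorems concern the essential spectrum, the finiteness of the discrete spectrum, the symmetry and the existence of bound states, and the monotonicity of the eigenvalues in the mass. They are proved for every mass above the stability threshold. The main tool is a lower bound on the charge operator by an explicit multiplier, which Newton's shell theorem yields in a few lines. No diagonalisation, extension theory, or numerical integration is used, and the ranges of masses with and without bound states both come out larger than in the original work.
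\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the 2+1 fermionic trimer in three dimensions: two identical fermions of unit mass, each interacting at zero range with a third particle of mass $m$. With the centre of mass removed, its Hamiltonian $H_\alpha$ acts on the space
\[
 \cH\;:=\;L^2_{\mathrm f}(\R^3\times\R^3)
\]
of square-integrable functions that are antisymmetric in the two relative coordinates. The parameter $\alpha\in\R$ is proportional to the inverse scattering length, and a fermion can bind to the third particle exactly when $\alpha<0$.

The mathematical study of such systems began with Minlos and Faddeev \cite{MF}. For the present one, Correggi, Dell'Antonio, Finco, Michelangeli, and Teta \cite{CDFMT} constructed $H_\alpha$ for all masses $m>m^*\approx(13.607)^{-1}$, using the quadratic forms of \cite{DFT}; an operator-theoretic construction is in \cite{MO}. Building on Minlos \cite{Minlos}, Yoshitomi \cite{Y} found the bottom of the essential spectrum and proved that the discrete spectrum is finite when $m$ is large. The whole range $m>m^*$ was treated by Becker, Michelangeli, and Ottolini \cite{BMO}. Numerically, bound states appear when $1/m$ exceeds $8.1726$ \cite{KM07}, and Kartavtsev and Malykh \cite{KM22} excluded them for $1/m<5.26$ by a hyperspherical bound that ends in a numerical minimisation.

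We reprove all four main theorems of \cite{BMO}. The point of departure is that the Schur test for the charge operator, in the sector $\ell=1$ and with the weight $|p|^{-2}$, requires precisely the electric field of a radial charge distribution. Newton's theorem gives this field exactly. The result is a multiplier $V_\lambda$ with three one-line upper bounds (Lemma \ref{lem:V}). The first gives stability down to $m^*$. The first two together give the finiteness of the discrete spectrum. The third excludes bound states with $\ell\neq1$, and all bound states for $1/m\leqslant 5.82$. Bound states for $1/m\geqslant 8.48$ come from a rational trial function whose energy is an explicit series.

This replaces the Mellin diagonalisation, the momentum cut-off decomposition with its auxiliary Hilbert spaces, the Birman parametrisation of the domain, and the numerical integrations on which \cite{BMO} relies. Nothing is imported from that paper or from the stability theorem of \cite{CDFMT}. The outside facts used are textbook ones: the representation theorem for closed forms, the min-max principle, Newton's theorem, and standard formulas for Legendre functions.

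Several ingredients are not new. The partial waves and the series in Lemma \ref{lem:sign} come from \cite[Sec.~3]{CDFMT}, and their use for monotonicity in $m$ from \cite[Sec.~5]{BMO}. Schur tests with the weight $|p|^{-2}$ appear in the work of Moser and Seiringer \cite{MS} and in \cite[Sec.~9]{BMO}, where the partial waves are also ordered by means of Rodrigues' formula. In both places the kernel is majorised before it is integrated. Lemma \ref{lem:count} is an instance of a principle of Birman \cite{Birman}; a version for contact interactions is due to Griesemer and Linden \cite{GL}. Finiteness is obtained by splitting off a Hilbert-Schmidt operator, as in \cite{Y,BMO}, but our splitting is a shift of the spectral parameter. What we add is the exact evaluation of the Schur integral, the way it is used, and the trial function of Section \ref{sec:exist}.

Section \ref{sec:setting} describes the model and states the results. Sections \ref{sec:lambda}--\ref{sec:reduction} set up the tools, and Sections \ref{sec:ess}--\ref{sec:mono} prove the theorems.

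\medskip
\textbf{Notation.} We write $A[\cdot]$ and $A[\cdot,\cdot]$ for a quadratic form and its sesquilinear form, and $n(A)$ for the supremum of the dimensions of the subspaces on which $A$ is negative definite. A function $W$ of $|p|$ is identified with the form $W[\xi]=\int W|\widehat\xi|^2\,\ud p$, where $\widehat\xi$ is the unitary Fourier transform. Unlabelled norms are $L^2$-norms, and $\langle p\rangle=(1+p^2)^{1/2}$. Constants implied by $\lesssim$ and $\asymp$ may depend on $m$, $\alpha$, and the spectral parameters. References to \cite{BMO} follow the numbering of its arXiv version.

\section{Setting and main results}\label{sec:setting}

Put $s:=1/(m+1)$ and $\nu:=1-s^2$. The free Hamiltonian $\Hf$ is multiplication, in momentum space, by
\[
 G(p,q)\;:=\;p^2+q^2+2s\,p\cdot q\;=\;(q+sp)^2+\nu p^2\;\geqslant\;(1-s)(p^2+q^2)\,.
\]
For $\lambda>0$ let
\[
 \kappa_\lambda(p):=\sqrt{\nu p^2+\lambda}\,,\qquad D_\lambda:=2\pi^2\big(\kappa_\lambda-\sqrt\lambda\,\big)\,.
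\]
On the \emph{charges} $\xi\in H^{1/2}(\R^3)$ define
\begin{equation}\label{eq:T}
\begin{split}
 K_\lambda[\xi]\;&:=\;\iint\frac{\overline{\widehat\xi(p)}\,\widehat\xi(q)}{G(p,q)+\lambda}\,\ud p\,\ud q\,,\\
 T_\lambda\;&:=\;2\pi^2\kappa_\lambda+K_\lambda\;=\;2\pi^2\sqrt\lambda+D_\lambda+K_\lambda\,.
\end{split}
\end{equation}
These forms are bounded on $H^{1/2}$. Indeed, $2|\widehat\xi(p)\widehat\xi(q)|\leqslant\frac{p^2}{q^2}|\widehat\xi(p)|^2+\frac{q^2}{p^2}|\widehat\xi(q)|^2$ gives
\begin{equation}\label{eq:abs}
 \iint\frac{|\widehat\xi(p)\,\widehat\xi(q)|}{p^2+q^2}\,\ud p\,\ud q\;\leqslant\;2\pi^2\!\int|p|\,|\widehat\xi(p)|^2\,\ud p\,.
\end{equation}
The same letter $T_\lambda$ denotes the associated \emph{charge operator} $H^{1/2}\to H^{-1/2}$.

Each charge generates a function $u^\lambda_\xi\in\cH$, with $\|u_\xi^\lambda\|\lesssim\|\xi\|$, by
\[
 \widehat{u^\lambda_\xi}(p,q)\;:=\;\frac{\widehat\xi(p)-\widehat\xi(q)}{G(p,q)+\lambda}\,.
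\]
The quadratic form of the trimer is
\begin{equation}\label{eq:form}
\begin{split}
 \mathcal D[H_\alpha]\;&:=\;\big\{g=F+u^\lambda_\xi\ \big|\ F\in H^1_{\mathrm f}(\R^3\times\R^3),\ \xi\in H^{1/2}(\R^3)\big\}\,,\\
 (H_\alpha+\lambda)[g]\;&:=\;(\Hf+\lambda)[F]+2\,(T_\lambda+\alpha)[\xi]\,.
\end{split}
\end{equation}

The stability threshold $m^*$ is the root of $\Lambda(m)=1$ for the decreasing function
\[
 \Lambda\;=\;\Lambda(m)\;:=\;\frac{2}{\pi s^2}\Big(\frac{s}{\sqrt\nu}-\arcsin s\Big)\,.
\]
\emph{We assume $m>m^*$ throughout.} We use this only through $\Lambda<1$ and $m>\frac1{14}$, the latter because $\Lambda(\frac1{14})=1.02\ldots$ For $\alpha<0$ we put
\[
 \lambda_\alpha\;:=\;\frac{\alpha^2}{4\pi^4}\,.
\]

The first statement is known \cite{CDFMT,MO,BMO}. It identifies \eqref{eq:form} with the Hamiltonian studied in \cite{BMO}, and we include its proof since it costs only a few lines.

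\begin{theorem}[The Hamiltonian]\label{thm:H}
The form $H_\alpha$ does not depend on $\lambda$, and it is closed and bounded from below. The domain of the associated self-adjoint operator consists of those $g=F+u_\xi^\lambda$ in $\mathcal D[H_\alpha]$ for which
\begin{equation}\label{eq:tms}
 F\in H^2_{\mathrm f}\,,\qquad\int\widehat F(p,q)\,\ud q\;=\;\big((T_\lambda+\alpha)\xi\big)^{\wedge}(p)\,,
\end{equation}
and there $(H_\alpha+\lambda)g=(\Hf+\lambda)F$. Moreover, $H_\alpha\geqslant0$ if $\alpha\geqslant0$, and $H_\alpha\geqslant-\lambda_\alpha/(1-\Lambda^2)$ if $\alpha<0$.
\end{theorem}

The next four statements correspond to Theorems 2.3--2.6 of \cite{BMO}.

\begin{theorem}[Essential spectrum]\label{thm:ess}
If $\alpha\geqslant0$, then $\sigma_{\mathrm{ess}}(H_\alpha)=[0,+\infty)$ and $\sigma_{\mathrm{disc}}(H_\alpha)=\emptyset$. If $\alpha<0$, then
\[
 \sigma_{\mathrm{ess}}(H_\alpha)=[-\lambda_\alpha,+\infty)\,,\qquad
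 \sigma_{\mathrm{disc}}(H_\alpha)\subset\Big[-\frac{\lambda_\alpha}{1-\Lambda^2},-\lambda_\alpha\Big)\,.
\]
\end{theorem}

\begin{theorem}[Finiteness of the discrete spectrum]\label{thm:finite}
If $\alpha<0$, then $H_\alpha$ has finitely many eigenvalues below $-\lambda_\alpha$, counted with multiplicity.
\end{theorem}

\begin{theorem}[Existence and non-existence of eigenvalues]\label{thm:exist}
Let $\alpha<0$.
\begin{itemize}
\item[(i)] Every eigenfunction of $H_\alpha$ with eigenvalue $-\lambda<-\lambda_\alpha$ equals $u^\lambda_\xi$ for a charge $\xi$ of angular momentum $\ell=1$.
\item[(ii)] There are eigenvalues below $-\lambda_\alpha$ if
\[
 m^*<m\leqslant m_0:=\tfrac{\sqrt5}{2}-1\approx(8.472)^{-1}.
\]
\item[(iii)] There are none if
\[
 m\geqslant M_0:=\tfrac{1+\sqrt{1+4\pi^2}}{2\pi}-1\approx(5.823)^{-1}.
\]
\end{itemize}
\end{theorem}

In \cite{BMO}, part (ii) is obtained for $m<m_\star\approx(8.587)^{-1}$, a range that contains the threshold $m^{**}\approx(8.62)^{-1}$ discussed there, and part (iii) for $m>(2.617)^{-1}$. Both ranges are contained in ours.

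\begin{theorem}[Monotonicity of eigenvalues]\label{thm:mono}
Let $\alpha<0$, and let $E_1(m)\leqslant E_2(m)\leqslant\cdots$ be the eigenvalues of $H_\alpha$ below $-\lambda_\alpha$, repeated according to multiplicity. If $m^*<m_1<m_2$ and $E_j(m_2)$ exists, then $E_j(m_1)$ exists and $E_j(m_1)<E_j(m_2)$.
\end{theorem}

\section{Independence of the parameter $\lambda$}\label{sec:lambda}

We first check that \eqref{eq:form} may be used with any $\lambda>0$.

\begin{lemma}\label{lem:lambda}
The decomposition $g=F+u_\xi^\lambda$ is unique. The space $\mathcal D[H_\alpha]$, the charge $\xi$ of $g$, and the value $H_\alpha[g]$ do not depend on $\lambda$.
\end{lemma}

\begin{proof}
If $u^\lambda_\xi\in H^1$, then $\int|\widehat\xi(p)-\widehat\xi(q)|^2\langle q\rangle^{-2}\ud q<\infty$ for almost every $p$. Since $\xi\in L^2$ and $\langle q\rangle^{-2}$ is not integrable, $\xi=0$. This gives uniqueness.

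Let $\lambda'=\lambda+\tau>0$, $u=u^\lambda_\xi$, and $u'=u^{\lambda'}_\xi$. Then $u-u'=\tau(\Hf+\lambda')^{-1}u\in H^2_{\mathrm f}$. Hence $g=F'+u'$ with $F'=F+(u-u')\in H^1_{\mathrm f}$, and expanding the square gives
\[
 (\Hf+\lambda')[F']\;=\;(\Hf+\lambda)[F]+\tau\|g\|^2-\tau\langle u',u\rangle\,.
\]
Since $\tau\int(G+\lambda)^{-1}(G+\lambda')^{-1}\ud q=2\pi^2(\kappa_{\lambda'}-\kappa_\lambda)$, we also have
\[
 \tau\langle u',u\rangle\;=\;\tau\iint\frac{|\widehat\xi(p)-\widehat\xi(q)|^2}{(G+\lambda)(G+\lambda')}\,\ud p\,\ud q\;=\;2T_{\lambda'}[\xi]-2T_\lambda[\xi]\,.
\]
So the right-hand side of \eqref{eq:form} changes by exactly $\tau\|g\|^2$, as it should.
\end{proof}

\section{Angular decomposition}\label{sec:angular}

The parity of a charge decides the sign of $K_\lambda$.

\begin{lemma}\label{lem:sign}
If $\xi$ is even, then $K_\lambda[\xi]\geqslant0$. If $\xi\neq0$ is odd, then $T_\lambda[\xi]$ is strictly increasing in $m$.
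\end{lemma}

\begin{proof}
Expand the kernel in powers of $s$, which \eqref{eq:abs} permits. This gives $K_\lambda[\xi]=\sum_{k\geqslant0}(-2s)^kc_k$ with
\[
\begin{split}
 c_k\;&=\;\iint\frac{(p\cdot q)^k\,\overline{\widehat\xi(p)}\,\widehat\xi(q)}{(p^2+q^2+\lambda)^{k+1}}\,\ud p\,\ud q\\
 &=\;\frac1{k!}\int_0^\infty t^ke^{-\lambda t}\,\Big|\int p^{\otimes k}e^{-tp^2}\widehat\xi(p)\,\ud p\,\Big|^2\ud t\;\geqslant\;0\,.
\end{split}
\]
The $c_k$ do not depend on $m$, and $c_k=0$ unless $k$ has the parity of $\xi$. As $m$ grows, $s$ decreases and $\kappa_\lambda(p)$ strictly increases for $p\neq0$. Both claims follow.
\end{proof}

For odd charges we need partial waves. With $r=|p|$, write
\[
 \widehat\xi(p)\;=\;\sum_{\ell,M}r^{-1}f_{\ell,M}(r)\,Y_{\ell,M}(p/r)\,,
\]
where the $Y_{\ell,M}$ are orthonormal spherical harmonics. The Funk-Hecke formula gives
\begin{equation}\label{eq:FH}
 \int\frac{f(|q|)\,Y_{\ell,M}(q/|q|)}{|q|\,(G(p,q)+\lambda)}\,\ud q\;=\;(-1)^\ell\,\frac{2\pi}{s}\,\frac{Y_{\ell,M}(p/r)}{r}\int_0^\infty Q_\ell(z)\,f(r')\,\ud r'\,.
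\end{equation}
Here $z:=(r^2+r'^2+\lambda)/(2srr')$, so that $z>m+1>\frac{15}{14}$, and $Q_\ell$ is the Legendre function of the second kind:
\begin{equation}\label{eq:Q}
 Q_\ell(z)\;=\;\frac12\int_{-1}^1\frac{P_\ell(y)}{z-y}\,\ud y\;=\;\frac12\int_{-1}^1\Big(\frac{1-y^2}{2(z-y)}\Big)^{\ell}\frac{\ud y}{z-y}\,.
\end{equation}
The second expression is Rodrigues' formula integrated by parts. Thus $T_\lambda$ does not couple different sectors, and
\begin{equation}\label{eq:Kl}
 K_\lambda[\xi]\;=\;\frac{2\pi}{s}\sum_{\ell,M}(-1)^\ell\int_0^\infty\!\!\!\int_0^\infty Q_\ell(z)\,\overline{f_{\ell,M}(r)}\,f_{\ell,M}(r')\,\ud r\,\ud r'\,.
\end{equation}

\begin{lemma}\label{lem:Q}
If $z\geqslant\frac{15}{14}$ and $\ell\geqslant3$, then $0<Q_\ell(z)\leqslant\frac{49}{114}\,Q_1(z)$.
\end{lemma}

\begin{proof}
We have $\frac75(z-y)-(1-y^2)\geqslant y^2-\frac75y+\frac12>0$. Hence \eqref{eq:Q} gives $0<Q_{k+1}\leqslant\frac7{10}Q_k$ for every $k$. By the three-term recurrence,
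\[
 2Q_1\;=\;5zQ_2-3Q_3\;\geqslant\;\big(\tfrac{75}{14}\cdot\tfrac{10}{7}-3\big)Q_3\;=\;\tfrac{228}{49}\,Q_3\;\geqslant\;\tfrac{228}{49}\,Q_\ell\,.\qedhere
\]
\end{proof}

\section{Lower bound for the charge operator}\label{sec:bound}

This Section contains the main estimate. For $\lambda\geqslant0$ define
\begin{equation}\label{eq:V}
 V_\lambda(r)\;:=\;4\pi s\int_0^r\frac{t^2\,\ud t}{s^2t^2+\nu r^2+\lambda}\,.
\end{equation}

\begin{proposition}\label{prop:main}
For every $\lambda>0$ one has $K_\lambda\geqslant-V_\lambda$. On charges with no component in the sector $\ell=1$ one has $K_\lambda\geqslant-\frac{49}{114}V_\lambda$.
\end{proposition}

\begin{proof}
Newton's theorem says that, for a radial density $\rho$,
\[
 \int\frac{q-x}{|q-x|^3}\,\rho(q)\,\ud q\;=\;-\frac{x}{|x|^3}\int_{|q|<|x|}\rho(q)\,\ud q\,.
\]
Take $x=sp$ and $\rho(q)=(q^2+\kappa_\lambda(p)^2)^{-1}$. Since $G(p,q)+\lambda=1/\rho(q+sp)$, we obtain
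\[
 \int\frac{q}{|q|^3}\,\frac{\ud q}{G(p,q)+\lambda}\;=\;-\frac{p}{|p|^3}\,V_\lambda(|p|)\,.
\]
By \eqref{eq:FH} with $\ell=1$ and $f(r)=1/r$, this identity reads
\[
 \frac{2\pi}{s}\int_0^\infty Q_1(z)\,\frac{r}{r'}\,\ud r'\;=\;V_\lambda(r)\,.
\]
Now $Q_1(z)$ is positive and symmetric in $r,r'$, and $2|f(r)f(r')|\leqslant\frac r{r'}|f(r)|^2+\frac{r'}r|f(r')|^2$. Therefore
\[
 \frac{2\pi}{s}\int_0^\infty\!\!\!\int_0^\infty Q_1(z)\,|f(r)f(r')|\,\ud r\,\ud r'\;\leqslant\;\int_0^\infty V_\lambda(r)\,|f(r)|^2\,\ud r\,.
\]
This bounds the terms of \eqref{eq:Kl} with $\ell=1$ and, by Lemma \ref{lem:Q}, those with odd $\ell\geqslant3$. The terms with even $\ell$ are non-negative by Lemma \ref{lem:sign}.
\end{proof}

\begin{lemma}\label{lem:V}
For all $\lambda,r>0$,
\[
 \text{\upshape(a)}\ \ V_\lambda(r)\leqslant2\pi^2\Lambda\sqrt\nu\,r\,,\qquad
 \text{\upshape(b)}\ \ V_\lambda(r)\leqslant\frac{4\pi s\,r^3}{3\lambda}\,,\qquad
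 \text{\upshape(c)}\ \ V_\lambda(r)\leqslant\frac{s}{\pi\nu}\,D_\lambda(r)\,.
\]
\end{lemma}

\begin{proof}
For (a), $V_\lambda(r)\leqslant V_0(r)=4\pi rs^{-2}(s-\sqrt\nu\arcsin s)=2\pi^2\Lambda\sqrt\nu\,r$. For (b), bound the denominator in \eqref{eq:V} from below by $\lambda$. For (c), put $\kappa=\kappa_\lambda(r)$. The denominator equals $t^2+(\kappa^2-\nu t^2)\geqslant2t\sqrt{\kappa^2-\nu t^2}$, so
\[
 V_\lambda(r)\;\leqslant\;2\pi s\int_0^r\frac{t\,\ud t}{\sqrt{\kappa^2-\nu t^2}}\;=\;\frac{2\pi s}{\nu}\big(\kappa-\sqrt\lambda\,\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By Proposition \ref{prop:main}, Lemma \ref{lem:V}(a), and the Cauchy-Schwarz inequality in $\R^2$,
\[
 T_\lambda\;\geqslant\;2\pi^2\big(\kappa_\lambda-\Lambda\sqrt\nu\,|p|\big)\;\geqslant\;2\pi^2\sqrt{(1-\Lambda^2)\lambda}\,.
\]
Hence $H_\alpha+\lambda\geqslant0$ for all $\lambda>0$ if $\alpha\geqslant0$, and for $\lambda=\lambda_\alpha/(1-\Lambda^2)$ if $\alpha<0$. The first inequality also gives $T_\lambda\geqslant2\pi^2(1-\Lambda)\kappa_\lambda$. So, for large $\lambda$,
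\begin{equation}\label{eq:norm}
 (H_\alpha+\lambda)[g]\;\asymp\;\|F\|_{H^1}^2+\|\xi\|_{H^{1/2}}^2\;\gtrsim\;\|g\|^2\,,
\end{equation}
and the form is closed.

Now let $\lambda>0$ be arbitrary and $h\in\cH$. The relation $(H_\alpha+\lambda)g=h$ means that $(H_\alpha+\lambda)[g',g]=\langle g',h\rangle$ for all $g'\in\mathcal D[H_\alpha]$. For $g'\in H^1_{\mathrm f}$ this says that $F\in H^2_{\mathrm f}$ and $h=(\Hf+\lambda)F$. For $g'=u^\lambda_\eta$ it then says that
\[
 2(T_\lambda+\alpha)[\eta,\xi]\;=\;\langle u_\eta^\lambda,(\Hf+\lambda)F\rangle\;=\;2\iint\overline{\widehat\eta(p)}\,\widehat F(p,q)\,\ud p\,\ud q\,,
\]
which is \eqref{eq:tms}.
\end{proof}

The definition of the domain in \cite{BMO} also asks that $(T_\lambda+\alpha)\xi\in H^{1/2}$. This follows from \eqref{eq:tms} and the trace theorem.

\section{Reduction lemma}\label{sec:reduction}

Let $N(\lambda)$ be the rank of the spectral projection of $H_\alpha$ onto $(-\infty,-\lambda)$. By the min-max principle, $N(\lambda)=n(H_\alpha+\lambda)$.

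\begin{lemma}\label{lem:count}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] If $H_\alpha+\lambda\leqslant0$ on a subspace of $\mathcal D[H_\alpha]$, then the linear map $g\mapsto\xi$ is injective on that subspace, and $T_\lambda+\alpha\leqslant0$ on its image.
\item[(ii)] $N(\lambda)=n(T_\lambda+\alpha)$.
\item[(iii)] If $\alpha<0$, then $N(\lambda_\alpha)=n(D_1+K_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:form}, $(H_\alpha+\lambda)[g]\geqslant2(T_\lambda+\alpha)[\xi]$, with equality only for $g=u_\xi^\lambda$. This proves (i), and also $N(\lambda)\leqslant n(T_\lambda+\alpha)$. The injective map $\xi\mapsto u^\lambda_\xi$ gives the reverse inequality. For (iii), note that $T_\lambda+\alpha=D_\lambda+K_\lambda$ when $\lambda=\lambda_\alpha$. The dilation $\widehat\xi(p)\mapsto\lambda^{3/4}\widehat\xi(\sqrt\lambda\,p)$ turns this form into $\sqrt\lambda\,(D_1+K_1)$.
\end{proof}

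\section{Essential spectrum}\label{sec:ess}

Here we show that the half-lines of Theorem \ref{thm:ess} belong to the spectrum. The proof of that theorem is finished in Section \ref{sec:finite}.

\begin{proposition}\label{prop:ess}
The spectrum of $H_\alpha$ contains $[0,+\infty)$. If $\alpha<0$, it contains $[-\lambda_\alpha,+\infty)$.
\end{proposition}

\begin{proof}
Let $E\geqslant0$ and $\varepsilon>0$. Choose a normalised $\phi\in C_0^\infty(\R^6)$ with $\|(G-E)\widehat\phi\,\|<\varepsilon$. Translate it by $(a,-a)$, with $a\in\R^3$ so large that its support avoids $\{x_1=0\}$, $\{x_2=0\}$, and its own image under $x_1\leftrightarrow x_2$. Then $F(x_1,x_2):=\phi(x_1,x_2)-\phi(x_2,x_1)$ satisfies \eqref{eq:tms} with $\xi=0$. We have $\|F\|=\sqrt2$ and $\|(H_\alpha-E)F\|<2\varepsilon$, so $E\in\sigma(H_\alpha)$.

Now let $\alpha<0$ and $0<\lambda<\lambda_\alpha$. Pick $p_0$ with $2\pi^2\kappa_\lambda(p_0)+\alpha=0$, and let $B_\varepsilon$ be the ball of radius $\varepsilon\leqslant1$ around $p_0$. Put $\widehat{\xi_\varepsilon}:=|B_\varepsilon|^{-1/2}\mathbf 1_{B_\varepsilon}$ and $u_\varepsilon:=u^\lambda_{\xi_\varepsilon}$. Then
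\[
 \big|\big((T_\lambda+\alpha)\xi_\varepsilon\big)^\wedge(p)\big|\;\lesssim\;\varepsilon\,\widehat{\xi_\varepsilon}(p)+|B_\varepsilon|^{1/2}\langle p\rangle^{-2}\,,
\]
so $\|(T_\lambda+\alpha)\xi_\varepsilon\|\to0$ as $\varepsilon\to0$. On the other hand,
\[
 \|u_\varepsilon\|^2\;\geqslant\;\inf_{p\in B_1}\int_{q\notin B_1}\frac{\ud q}{(G(p,q)+\lambda)^2}\;>\;0\,.
\]
Suppose that $-\lambda\notin\sigma(H_\alpha)$. By \eqref{eq:norm}, the charge $\eta_\varepsilon$ of $h_\varepsilon:=(H_\alpha+\lambda)^{-1}u_\varepsilon$ satisfies $\|\eta_\varepsilon\|\lesssim\|u_\varepsilon\|$. Hence
\[
 \|u_\varepsilon\|^2=(H_\alpha+\lambda)[h_\varepsilon,u_\varepsilon]=2(T_\lambda+\alpha)[\eta_\varepsilon,\xi_\varepsilon]\lesssim\|u_\varepsilon\|\,\|(T_\lambda+\alpha)\xi_\varepsilon\|\,,
\]
a contradiction. Since the spectrum is closed, it also contains $-\lambda_\alpha$.
\end{proof}

\section{Finiteness of the discrete spectrum}\label{sec:finite}

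The idea is to compare $K_1$ with $K_L$ for large $L$. The latter is dominated by $D_1$, and the difference is relatively compact.

\begin{proposition}\label{prop:finite}
One has $n(D_1+K_1)<\infty$.
\end{proposition}

\begin{proof}
Put $\delta:=(1-\Lambda)/2>0$. We have $D_1(r)\asymp r^2/\langle r\rangle$, and $D_1(r)/r\to2\pi^2\sqrt\nu$ as $r\to\infty$. By Lemma \ref{lem:V}(a) there is an $R$ such that $V_L(r)\leqslant(1-\delta)D_1(r)$ for all $r\geqslant R$ and all $L>0$. By Lemma \ref{lem:V}(b) the same inequality holds for $r\leqslant R$ once $L>1$ is large enough. Fix such an $L$. Proposition \ref{prop:main} gives
\[
 (D_1+K_1)[\xi]\;\geqslant\;\delta D_1[\xi]+(K_1-K_L)[\xi]\;=\;\langle\phi,(\delta+A)\phi\rangle\,,\qquad\phi:=D_1^{1/2}\,\widehat\xi\in L^2\,,
\]
where $A$ has the real symmetric kernel
\[
 A(p,q)\;=\;\frac{L-1}{D_1(p)^{1/2}\,(G+1)(G+L)\,D_1(q)^{1/2}}\,.
\]
Since $G+L\geqslant G+1\gtrsim\langle p\rangle\langle q\rangle$, we have $A(p,q)^2\lesssim|p|^{-2}\langle p\rangle^{-3}\,|q|^{-2}\langle q\rangle^{-3}$, which is integrable. So $A$ is Hilbert-Schmidt and has finitely many eigenvalues below $-\delta$. As $\xi\mapsto\phi$ is injective, $n(D_1+K_1)\leqslant n(\delta+A)<\infty$.
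\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ess} and \ref{thm:finite}]
The half-lines in Proposition \ref{prop:ess} have no isolated points, so they lie in the essential spectrum. If $\alpha\geqslant0$, there is no other spectrum, because $H_\alpha\geqslant0$. If $\alpha<0$, then $N(\lambda_\alpha)<\infty$ by Lemma \ref{lem:count}(iii) and Proposition \ref{prop:finite}. Thus the spectrum below $-\lambda_\alpha$ consists of finitely many eigenvalues of finite multiplicity. By Theorem \ref{thm:H}, none of them is smaller than $-\lambda_\alpha/(1-\Lambda^2)$.
\end{proof}

\section{Absence of bound states}\label{sec:absence}

Both non-existence statements follow from Proposition \ref{prop:main} and Lemma \ref{lem:V}(c). The constant in the latter,
\[
 \gamma(m)\;:=\;\frac{s}{\pi\nu}\;=\;\frac{m+1}{\pi\,m(m+2)}\,,
\]
is decreasing in $m$, with $\gamma(M_0)=1$ and $\gamma(\frac1{14})=\frac{210}{29\pi}$.

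\begin{proof}[Proof of Theorem \ref{thm:exist}(i) and (iii)]
If $m\geqslant M_0$, then $D_1+K_1\geqslant(1-\gamma(m))D_1\geqslant0$. So $N(\lambda_\alpha)=0$ by Lemma \ref{lem:count}(iii), which proves (iii).

For (i), let $H_\alpha g=-\lambda g$ with $\lambda>\lambda_\alpha$, and write $g=F+u_\xi^\lambda$. By Theorem \ref{thm:H}, $(\Hf+\lambda)F=0$. Hence $F=0$, and \eqref{eq:tms} becomes $(T_\lambda+\alpha)\xi=0$. Let $\eta$ be the part of $\xi$ orthogonal to the sector $\ell=1$. Since $m>\frac1{14}$,
\[
 \tfrac{49}{114}\,\gamma(m)\;<\;\tfrac{49}{114}\cdot\tfrac{210}{29\pi}\;=\;\tfrac{1715}{551\pi}\;<\;\tfrac{3.12}{\pi}\;<\;1\,,
\]
and so $(D_\lambda+K_\lambda)[\eta]\geqslant0$. As the sectors are not coupled,
\[
 0\;=\;(T_\lambda+\alpha)[\eta,\xi]\;=\;(T_\lambda+\alpha)[\eta]\;\geqslant\;2\pi^2\big(\sqrt\lambda-\sqrt{\lambda_\alpha}\,\big)\|\eta\|^2\,.
\]
Therefore $\eta=0$.
\end{proof}

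\section{Existence of eigenvalues}\label{sec:exist}

By Lemma \ref{lem:count}(iii) it suffices to find one charge on which $D_1+K_1$ is negative. We take the odd, $m$-independent charge $\xi_\circ\in H^{1/2}$ given by
\[
 \widehat{\xi_\circ}(p)\;:=\;\frac{Y_{1,0}(p/|p|)}{|p|\,(1+p^2)}\,.
\]
Its singularity at the origin is the same as that of the trial function in \cite[Sec.~10]{BMO}, but its energy can be computed by hand.

\begin{lemma}\label{lem:trial}
One has $(D_1+K_1)[\xi_\circ]=2\pi^2(I-J)$, where
\[
 I=\frac{\sqrt\nu}{2}+\frac{\arcsin s}{2s}-\frac\pi4\,,\qquad
 J=\frac1{s^2}\int_0^s\sigma^2w(\sigma)\,\ud\sigma\,,\qquad
 w(\sigma)=\frac{\pi\sigma-3\arcsin\sigma}{\sigma\,(1-4\sigma^2)}\,.
\]
\end{lemma}

\begin{proof}
The substitution $t=r/\langle r\rangle$ gives
\[
 \frac{D_1[\xi_\circ]}{2\pi^2}\;=\;\int_0^\infty\frac{\sqrt{\nu r^2+1}-1}{(1+r^2)^2}\,\ud r\;=\;\int_0^1\sqrt{1-s^2t^2}\,\ud t-\frac\pi4\;=\;I\,.
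\]
Putting $\sigma=sy$ in \eqref{eq:Q}, we have
\[
 Q_1(z)\;=\;\frac1s\int_{-s}^s\frac{\sigma rr'\,\ud\sigma}{(r'-\sigma r)^2+b^2}\,,\qquad b:=\sqrt{(1-\sigma^2)r^2+1}\,.
\]
Insert this in \eqref{eq:Kl}, and trade negative $\sigma$ for negative $r'$:
\[
 -\frac{K_1[\xi_\circ]}{2\pi^2}\;=\;\frac1{\pi s^2}\int_0^s\!\sigma\,\ud\sigma\int_0^\infty\!\frac{r\,\ud r}{1+r^2}\int_\R\frac{r'}{1+r'^2}\,\frac{\ud r'}{(r'-\sigma r)^2+b^2}\,.
\]
The innermost integral is $\pi/b$ times the Poisson integral of $\mathrm{Re}\,(r'+\ii)^{-1}$ at the point $\sigma r+\ii b$. It therefore equals $\pi\sigma r\,b^{-1}(\sigma^2r^2+(1+b)^2)^{-1}$, and it remains to show that
\[
 \int_0^\infty\frac{r^2\,\ud r}{b\,(1+r^2)\,(\sigma^2r^2+(1+b)^2)}\;=\;w(\sigma)\,.
\]
Put $\sigma=\sin\varphi$ and $r=\sinh\beta/\cos\varphi$, so that $b=\cosh\beta$. Then
\[
 1+r^2=\frac{b^2-\sigma^2}{\cos^2\varphi}\,,\qquad\sigma^2r^2+(1+b)^2=\frac{(b+1)(b+\cos2\varphi)}{\cos^2\varphi}\,.
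\]
The integral becomes $\cos\varphi\int_0^\infty\Phi(b)\,\ud\beta$, where, for $\sigma\neq\frac12$,
\[
\begin{split}
 \Phi(b)\;&=\;\frac{b-1}{(b^2-\sigma^2)(b+\cos2\varphi)}\\
 &=\;\frac{1}{2\sigma(1-4\sigma^2)}\Big(\frac{1+2\sigma}{b+\sigma}-\frac{1-2\sigma}{b-\sigma}-\frac{4\sigma}{b+\cos2\varphi}\Big)\,.
\end{split}
\]
Apply $\int_0^\infty(\cosh\beta+\cos\vartheta)^{-1}\ud\beta=\vartheta/\sin\vartheta$ with $\vartheta=\frac\pi2-\varphi$, $\frac\pi2+\varphi$, and $2\varphi$. The result is
\[
 \frac{(1+2\sigma)(\frac\pi2-\varphi)-(1-2\sigma)(\frac\pi2+\varphi)-4\varphi}{2\sigma(1-4\sigma^2)}\;=\;\frac{\pi\sigma-3\varphi}{\sigma(1-4\sigma^2)}\;=\;w(\sigma)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(ii)]
By Lemma \ref{lem:sign}, $(D_1+K_1)[\xi_\circ]$ is increasing in $m$. So it is enough to prove that $I<J$ for $m=m_0$, that is, for $s^2=\frac45$.

Write $\arcsin\sigma=\sum_{k\geqslant0}a_k\sigma^{2k+1}$, where all $a_k>0$. Since $\pi=6\arcsin\frac12$,
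\[
 w(\sigma)\;=\;3\sum_{k\geqslant1}a_k\,\frac{\sigma^{2k}-4^{-k}}{4\sigma^2-1}\,.
\]
Each quotient is a polynomial in $\sigma^2$ with positive coefficients. Hence $w(\sigma)=\sum_{k\geqslant0}w_k\sigma^{2k}$ for $0<\sigma<1$, with all $w_k>0$. Multiplying by $1-4\sigma^2$ shows that $w_0=\pi-3$ and $w_k=4w_{k-1}-3a_k$. This gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 k&0&1&2&3&4&5\\\hline
 3a_k&3&\frac12&\frac9{40}&\frac{15}{112}&\frac{35}{384}&\frac{189}{2816}\\
 w_k>&0.1415&0.0663&0.0404&0.0280&0.0208&0.0163
\end{array}
\]
Therefore
\[
 \frac Js\;>\;\sum_{k=0}^5\frac{w_k}{2k+3}\Big(\frac45\Big)^k\;>\;0.0642\,,\qquad
 \frac Is\;=\;\frac14+\frac58\arctan2-\frac{\sqrt5\,\pi}{8}\;<\;0.0639\,.
\]
Thus $I<J$, and $N(\lambda_\alpha)\geqslant1$ for $m^*<m\leqslant m_0$.
\end{proof}

\section{Monotonicity of eigenvalues}\label{sec:mono}

In this last Section a superscript indicates the mass.

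\begin{proof}[Proof of Theorem \ref{thm:mono}]
Put $\lambda:=-E_j(m_2)$. The form $H_\alpha^{(m_2)}+\lambda$ is non-positive on the span of the first $j$ eigenfunctions. By Lemma \ref{lem:count}(i), the charges of this span form a $j$-dimensional space $X$ on which $T_\lambda^{(m_2)}+\alpha\leqslant0$. The charge of a function does not depend on the parameter used to decompose it (Lemma \ref{lem:lambda}), so by Theorem \ref{thm:exist}(i) all elements of $X$ are odd. Lemma \ref{lem:sign} now gives
\[
 \big(T_\lambda^{(m_1)}+\alpha\big)[\xi]\;<\;\big(T_\lambda^{(m_2)}+\alpha\big)[\xi]\;\leqslant\;0\qquad\text{for }0\neq\xi\in X\,.
\]
By Lemma \ref{lem:count}(ii), $H_\alpha^{(m_1)}$ has at least $j$ eigenvalues strictly below $-\lambda=E_j(m_2)$.
\end{proof}

\end{document}
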